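\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Hypercube norms from a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
Let $Q_n$ be the $n$-dimensional hypercube. Hatami proved that weighted
homomorphism counts of $Q_n$ obey a H\"older type inequality, so that
$Q_n$ defines a norm and satisfies a strong form of Sidorenko's
conjecture. The earlier proofs reach a constant edge colouring through a
sequence of reflections of the cube. We give a proof in which no such
sequence occurs. Among the extremal colourings, take one with the fewest
pairs of adjacent edges of different colours. One reflection shows that
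this colouring is already constant. The same argument proves the theorems
of Conlon and Lee on reflection graphs.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $H$ be a bipartite graph with $m$ edges, and let $w$ be the adjacency
matrix of a graph $G$. The homomorphisms from $H$ to $G$ are counted by
\[
h_H(w)=\sum_{x\in V(G)^{V(H)}}\ \prod_{(u,v)\in E(H)} w(x_u,x_v),
\]
and this sum makes sense for any matrix $w$. Write $t_H(G)$ for the count
divided by $|V(G)|^{|V(H)|}$. Sidorenko's conjecture for $H$ is the
assertion that $t_H(G)\ge t_{K_2}(G)^m$ for all $G$. A recent
preprint~\cite{OpenAI} announces a graph $H$ for which it fails, but it is
true whenever $h_H(|\cdot|)^{1/m}$ is a norm.

Hatami~\cite{Hatami} showed that this function is a norm exactly when $H$
satisfies a H\"older type inequality. The central result of his paper is
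that the hypercubes satisfy this inequality. Our purpose is to give a
simpler proof of that theorem.

Let us recall the earlier proofs. Hatami adds vertex weights to the
statement and uses induction on the dimension, starting from the trace
inequality for the Schatten norms. He alternates two estimates, passes to
a limit, and averages over the symmetries of the cube. Conlon and
Lee~\cite{CL} treat all reflection graphs. They iterate the
Cauchy--Schwarz inequality along a \emph{percolating sequence} of
reflections, which spreads the function sitting on one edge over the whole
graph, and they also finish with a limit and an average. The simplest
proof we know of, and the closest to ours, is due to
Lov\'asz~\cite[Proposition~14.2]{Lovasz}. He avoids the limit by taking an
extremal assignment of functions to the edges. Such an assignment stays
extremal when one side of a mirror is copied onto the other, and he
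arranges a succession of these operations that ends in a constant
assignment.

Thus each of these proofs has to steer an arbitrary assignment to a
constant one, and to keep track of it on the way. We remove this part of
the argument. We keep Lov\'asz's extremal assignment and his
Cauchy--Schwarz step, and we break ties by the number of adjacent edges
that disagree. If any two disagree, the mirror between them lowers that
number. There is no induction on the dimension and no sequence of
reflections to find. The proof, in Section~\ref{sec:cube}, uses only that
$Q_n$ is connected and what happens when two coordinates are exchanged.

This way of breaking ties is borrowed from statistical mechanics. It is
used, for fields on the vertices of a torus, in the standard proof of
Gaussian domination by reflection positivity; see~\cite{FILS} for the
method, and \cite{Biskup} or \cite[Chapter~10]{FV} for expositions. Our
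contribution is the observation that, applied to adjacent edges, it makes
percolation unnecessary for graph norms. This is not special to the cube:
in Section~\ref{sec:reflection} the same two steps give the theorems of
Conlon and Lee.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and main results}

\subsection{Notations and definitions}

As in~\cite{Hatami}, a {\sf bipartite graph} $H=(X,Y;E)$ comes with its
two parts, its edges are pairs $(u,v)\in X\times Y$, and multiple edges
are permitted. We put $m=|E|$ and assume $m\ge1$. The {\sf hypercube}
$Q_n$ has vertex set $\{0,1\}^n$. Its edges join strings at Hamming
distance one, and its parts are the two parity classes.

Let $(M,\mu)$ and $(M',\nu)$ be nonzero finite measure spaces. A
{\sf kernel} is a bounded measurable function $M\times M'\to\mathbb R$.
Finite matrices are the case of counting measures. A {\sf colouring}
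$c=(c_e)_{e\in E}$ of $H$ assigns a kernel to each edge, and its
{\sf value} is
\[
T_H(c):=\int\prod_{e=(u,v)\in E}c_e(x_u,x_v)\
\prod_{u\in X}d\mu(x_u)\prod_{v\in Y}d\nu(x_v).
\]
Let $h_H(w)$ be the value of the colouring that puts $w$ on every edge,
and let
\[
\|w\|_H:=|h_H(w)|^{1/m},\qquad \|w\|_{r(H)}:=h_H(|w|)^{1/m}.
\]

\subsection{H\"older and weakly H\"older graphs}

\begin{definition}
We say that $H$ is {\sf H\"older} if
\begin{equation}\label{eq:holder}
\bigl|T_H\bigl((w_e)_{e\in E}\bigr)\bigr|\le\prod_{e\in E}\|w_e\|_H
\end{equation}
for all $\mu,\nu$ and all kernels $w_e$. We say that $H$ is
{\sf weakly H\"older} if this holds for all nonnegative kernels, or
equivalently, if it holds for all kernels with $\|\cdot\|_{r(H)}$ on the
right.
\end{definition}

The main theorem is the following.

\begin{theorem}[{Hatami~\cite[Theorem~2.9(iii)]{Hatami}}]\label{thm:cube}
For every $n\ge1$, the graph $Q_n$ is weakly H\"older.
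\end{theorem}

\begin{remark}\label{rem:general}
Boundedness and finiteness are no restriction. Suppose that $\mu$ and
$\nu$ are $\sigma$-finite, or are counting measures on arbitrary index
sets. Restrict them to sets of finite measure and truncate the functions.
Monotone convergence then extends~\eqref{eq:holder} from nonnegative
kernels to all nonnegative measurable functions, with $0\cdot\infty=0$.
For H\"older graphs, dominated convergence extends it to signed functions
whenever the integrals involved converge absolutely. The other statements
in this section extend in the same way.

Hatami's version with vertex weights~\cite[Claim~3.3]{Hatami} also
follows. Since $Q_n$ is $n$-regular, weights $f_u$ ($u\in X$) and $g_v$
($v\in Y$) are absorbed by putting
$|f_u(x)|^{1/n}|w_e(x,y)|\,|g_v(y)|^{1/n}$ on the edge $e=(u,v)$.
\end{remark}

The next two theorems give the connection with norms and the remaining
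parts of Hatami's Theorem~2.9. Neither is used in the proof of
Theorem~\ref{thm:cube}. Their original proofs are short, and we include
condensed versions only to make the account complete.

\begin{theorem}[{\cite[Theorem~2.8]{Hatami}}]\label{thm:norm}
The function $\|\cdot\|_H$ is a semi-norm for all $\mu,\nu$ precisely when
$H$ is H\"older. The function $\|\cdot\|_{r(H)}$ is a norm (modulo null
functions) for all $\mu,\nu$ precisely when $H$ is weakly H\"older.
\end{theorem}

For $G=(X',Y';E')$, the {\sf bi-product} $G\times^bH$ has parts
$X'\times X$ and $Y'\times Y$. It has one edge $(e,f)$, joining $(a,u)$ to
$(b,v)$, for each $e=(a,b)\in E'$ and $f=(u,v)\in E$. The graph
$H^{\between k}$ is $H$ with every edge taken $k$ times.

\begin{theorem}[{\cite[Theorem~2.9(i),(ii),(iv)]{Hatami}}]\label{thm:others}
\leavevmode
\begin{itemize}
\item[{\bf (i):}] The H\"older graphs and the weakly H\"older graphs are
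each closed under $\times^b$.
\item[{\bf (ii):}] Every $K_{p,q}$ is weakly H\"older, and it is H\"older
when $p$ and $q$ are even.
\item[{\bf (iii):}] For weakly H\"older $H$ and $k\ge1$, the graph
$H^{\between 2k}$ is H\"older.
\end{itemize}
\end{theorem}

\subsection{Sidorenko's conjecture}

\begin{theorem}[{\cite[Theorem~2.14]{Hatami}}]\label{thm:sid}
Let $H$ be weakly H\"older and let $\mu,\nu$ be probability measures. Then
$\|w\|_{r(K)}\le\|w\|_{r(H)}$ for every kernel $w$ and every subgraph
$K\subseteq H$ with at least one edge.
\end{theorem}

\begin{proof}
Put $|w|$ on the edges of $K$ and $1$ on the other edges. Then
\eqref{eq:holder} reads $h_K(|w|)\le\|w\|_{r(H)}^{|E(K)|}$.
\end{proof}

By Theorems~\ref{thm:cube}, \ref{thm:norm} and~\ref{thm:sid}, the
functions $\|\cdot\|_{r(Q_n)}$ are norms, and over probability spaces they
are nondecreasing in $n$. The case $K=K_2$ gives
$t_{Q_n}(G)\ge t_{K_2}(G)^{n2^{n-1}}$ for every graph $G$.

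\subsection{Reflection graphs}

Let $\Gamma$ be a finite real reflection group with a set $S$ of simple
reflections. Let $\Gamma_1,\Gamma_2$ be the subgroups generated by two
sets $S_1,S_2\subseteq S$. The associated {\sf reflection graph} is the
simple bipartite graph whose parts are disjoint copies of the coset spaces
$\Gamma/\Gamma_1$ and $\Gamma/\Gamma_2$, and whose edges are the pairs
$e(g):=(g\Gamma_1,g\Gamma_2)$ for $g\in\Gamma$.

\begin{theorem}[{Conlon and Lee~\cite[Theorems~1.2 and~1.3]{CL}}]
\label{thm:reflection}
Every reflection graph is weakly H\"older. If $S_1\cap S_2=\emptyset$,
then it is H\"older.
\end{theorem}

For dihedral $\Gamma$ this includes the fact that even cycles are
H\"older, which \cite{Hatami} deduces from the theorem of Schatten and von
Neumann.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:cube}}\label{sec:cube}

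Write $T=T_{Q_n}$. Given kernels $w_e\ge0$, pick numbers
$a_e>\|w_e\|_{Q_n}$, and consider the finitely many colourings of $Q_n$
whose colours lie in $\{w_e/a_e:e\in E\}$. The constant ones have value
less than $1$. It is enough to show that \emph{the maximum of $T$ over
these colourings is attained by a constant colouring}. Indeed, then
$T((w_e))\le\prod_e a_e$, and we let each $a_e$ decrease to
$\|w_e\|_{Q_n}$.

A {\sf defect} of a colouring is an unordered pair of edges that share a
vertex and have different colours. Among the maximizers of $T$, let $c$ be
one with the fewest defects. If it has none, then it is constant because
$Q_n$ is connected. So suppose that it has a defect. After relabelling the
cube, we may assume that this defect is the path
\[
10\mathbf 0,\quad 00\mathbf 0,\quad 01\mathbf 0,
\]
where $\mathbf 0$ stands for $n-2$ zeros.

Let $\sigma$ exchange the first two coordinates. This automorphism
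preserves $X$ and $Y$. With $z$ ranging over $\{0,1\}^{n-2}$, it fixes
every vertex of $F=\{00z,11z\}$, and it exchanges $L=\{10z\}$ with
$R=\{01z\}$. No edge joins $L$ to $R$. Let $c^L$ be the
$\sigma$-invariant colouring that agrees with $c$ on the edges inside
$L\cup F$, and define $c^R$ likewise.

\medskip\noindent
{\bf Step 1:} \emph{Both $c^L$ and $c^R$ are maximizers.}
Fix the variables $x_v$ for $v\in F$. Let $A_F\ge0$ be the product of the
factors $c_e$ over the edges inside $F$. Let $A_L$ be their product over
the edges meeting $L$, integrated over the variables of $L$, and define
$A_R$ likewise. Integrating over the variables of $F$, we have
\[
T(c)=\int A_FA_LA_R,\qquad T(c^L)=\int A_FA_L^2,\qquad
T(c^R)=\int A_FA_R^2 .
\]
Hence
\[
T(c^L)+T(c^R)-2T(c)=\int A_F(A_L-A_R)^2\ge0 .
\]
Neither $T(c^L)$ nor $T(c^R)$ exceeds $T(c)$, so both are equal to it.

\medskip\noindent
{\bf Step 2:} \emph{One of them has fewer defects than $c$.}
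Let $d_F$, $d_L$, $d_R$ and $d_{LR}$ count the defects of $c$ that meet,
respectively, neither of $L$ and $R$, only $L$, only $R$, and both. Our
path shows that $d_{LR}\ge1$. By symmetry assume that $d_L\le d_R$.

A two-edge path meeting both $L$ and $R$ has its middle vertex in $F$, say
$00z$ or $11z$, so its ends are $10z$ and $01z$. Its two edges are
therefore exchanged by $\sigma$, and it is not a defect of $c^L$. Thus the
defects of $c^L$ are those of $c$ inside $L\cup F$ together with their
mirror images. Their number is
\[
d_F+2d_L<d_F+d_L+d_R+d_{LR}.
\]
This contradicts the choice of $c$. \qed

\subsection{Proof of Theorem~\ref{thm:norm}}

We follow~\cite{Hatami}. Let $H$ be H\"older. The expansion of $h_H(w+w')$
is the sum of the values of the $2^m$ colourings by $w$ and $w'$. So
\eqref{eq:holder} gives $|h_H(w+w')|\le(\|w\|_H+\|w'\|_H)^m$. Homogeneity
is clear. If $H$ is weakly H\"older, apply the same expansion to
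$|w|+|w'|\ge|w+w'|$. In this case, putting $|w|$ on one edge and $1$ on
the others shows that $\|w\|_{r(H)}=0$ forces $\int|w|=0$.

Conversely, let $\|\cdot\|_H$ always be a semi-norm. By the scaling used in
Section~\ref{sec:cube}, it suffices to show that $\tau:=T_H((w_e))$
satisfies $|\tau|\le1$ when all $\|w_e\|_H\le1$. For even $k$, define
$w^{\otimes k}(x,y)=\prod_{i=1}^k w(x_i,y_i)$ on $M^k\times (M')^k$.
Replacing every kernel of a colouring by this tensor power raises its
value to the $k$-th power. So all terms in the expansion of
$h_H(\sum_e w_e^{\otimes k})$ are nonnegative, and one of them is
$\tau^k$. Therefore
\[
\tau^k\le\Bigl\|\sum_e w_e^{\otimes k}\Bigr\|_H^m\le m^m
\]
for all even $k$, and $|\tau|\le1$. The weak case is the same argument
with $w_e\ge0$. Tensor powers of matrices are matrices, so the equivalence
also holds when both properties are restricted to matrices. \qed

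\subsection{Proof of Theorem~\ref{thm:others}}

Again we follow~\cite{Hatami}.

\noindent{\bf (i):} Let $c$ be a colouring of $P=G\times^bH$, nonnegative
in the weak case. For $e\in E(G)$ define a colouring $c^e$ by
$c^e_{(e',f)}=c_{(e,f)}$. For each vertex $a$ of $G$, treat the tuple
$(x_{(a,u)})_u$ as one variable. Then $T_P(c)$ is the value of the
colouring of $G$ by the kernels
\[
U_e(x,y)=\prod_{f=(u,v)\in E(H)}c_{(e,f)}(x_u,y_v),
\]
and $h_G(U_e)=T_P(c^e)$. Inequality~\eqref{eq:holder} for $G$ gives the
first bound below. The same reasoning for $H$, applied to each $c^e$,
gives the second:
\[
|T_P(c)|\le\prod_e|T_P(c^e)|^{1/|E(G)|}
\le\prod_{e,f}|h_P(c_{(e,f)})|^{1/|E(P)|}.
\]

\noindent{\bf (ii):} Put $\bar w(x)=\int w(x,y)\,d\nu(y)$. For $K_{1,q}$ we
have $T(c)=\int\prod_e\bar c_e\,d\mu$ and $h(w)=\int\bar w^{\,q}\,d\mu$.
So \eqref{eq:holder} is the classical H\"older inequality if the kernels
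are nonnegative or $q$ is even. The graph $K_{p,1}$ is treated
symmetrically, and $K_{p,q}=K_{p,1}\times^bK_{1,q}$.

\noindent{\bf (iii):} The classical inequality also shows that
$K_2^{\between 2k}$ is weakly H\"older. By {\bf (i)}, so is
$H^{\between 2k}=H\times^bK_2^{\between 2k}$. For this graph
$h(w)=h(|w|)$, so it is H\"older. \qed

\subsection{Proof of Theorem~\ref{thm:reflection}}\label{sec:reflection}

Call $g$ and $gs$ {\sf neighbours}, for $g\in\Gamma$ and $s\in S$. We need
the following textbook facts~\cite[Chapter~1 and Section~5.5]{Humphreys}.

\begin{theoremA}
The set $S$ generates $\Gamma$, and $S_1\cap S_2$ generates
$\Gamma_1\cap\Gamma_2$. For each reflection $\sigma\in\Gamma$ there is a
partition $\Gamma=\Gamma^+\cup\Gamma^-$ with $\sigma\Gamma^+=\Gamma^-$,
such that every pair of neighbours in different classes has the form
$\{g,\sigma g\}$.
\end{theoremA}

The class of $g$ records on which side of the mirror of $\sigma$ the
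chamber $gC$ lies, where $C$ is the fundamental chamber. The last
assertion says that the only mirror separating $gC$ from $gsC$ is that of
$gsg^{-1}$.

Proceed as in Section~\ref{sec:cube}, but let a defect be a pair of
neighbours $\{g,gs\}$ for which $e(g)$ and $e(gs)$ have different colours.
A colouring without defects is constant, since $S$ generates $\Gamma$.
Suppose that a maximizer $c$ with the fewest defects has a defect
$\{g_0,g_0s\}$. Let $\sigma=g_0sg_0^{-1}$ act on the graph by left
multiplication. Since $g_0s=\sigma g_0$, this defect meets both $\Gamma^+$
and $\Gamma^-$.

Let $L$ and $R$ consist of the vertices that are contained, as cosets, in
$\Gamma^+$ and in $\Gamma^-$ respectively. Let $F$ consist of the other
vertices. Then $\sigma$ exchanges $L$ and $R$, and no edge joins them
because adjacent cosets intersect. Every coset is connected under the
neighbour relation. Hence a coset in $F$ contains a pair $\{g,\sigma g\}$
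and is fixed by $\sigma$. So Step~1 applies unchanged, and $c^L$ and $c^R$
are maximizers.

Let $d_\pm$ count the defects of $c$ inside $\Gamma^\pm$, and by symmetry
assume that $d_+\le d_-$. For $g\in\Gamma^+$ the edge $e(g)$ avoids $R$,
so $c^L$ gives both $e(g)$ and $e(\sigma g)$ the colour $c_{e(g)}$. Thus
$c^L$ has exactly $2d_+$ defects, while $c$ has more than $d_++d_-$. This
contradiction proves the first assertion.

If an edge $e(g)$ lies inside $F$, then
$1\ne g^{-1}\sigma g\in\Gamma_1\cap\Gamma_2$. When
$S_1\cap S_2=\emptyset$ there is therefore no such edge. Then $A_F=1$, and
the argument works for signed kernels. Changing the sign of one $w_e$
supplies the absolute value in~\eqref{eq:holder}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks and open questions}

\begin{itemize}
\item Nonnegativity enters Section~\ref{sec:cube} only through $A_F\ge0$.
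It cannot be dropped: Lee and Sidorenko~\cite{LS} showed that $Q_n$ is not
H\"older for $n\ge3$.

\item Section~\ref{sec:cube} applies as it stands to any connected simple
bipartite graph with the following property. For each path $u,v,u'$ there
are a partition $L\cup F\cup R$ of the vertices, with $u\in L$ and
$u'\in R$, and an involutive automorphism that fixes $F$ pointwise and
exchanges $L$ with $R$, such that no edge joins $L$ to $R$ and no vertex
of $F$ has two neighbours in $L$. Even cycles, complete bipartite graphs,
and Lov\'asz's example of $K_{n,n}$ minus a perfect matching ($n\ge3$) all
have this property. Edge-transitivity alone is not enough, as Kr\'al',
Martins, Pach and Wrochna~\cite{KMPW} showed with toroidal grids.

\item Can a suitable notion of defect be found for every connected
bipartite graph that is edge-transitive under the group generated by its
cut involutions, in the sense of~\cite{CL}? This would remove the
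percolation hypothesis from \cite[Theorem~3.3]{CL}.
\end{itemize}

\end{document}
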